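\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}
\title{Simplex-clusters with small union in set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A $d$-simplex consists of $d+1$ sets with no common point, any $d$ of which have a common point. Keevash and Mubayi conjectured that every family of more than $\binom{n-1}{k-1}$ $k$-subsets of $[n]$ contains a $d$-simplex whose union has at most $2k$ points. Currier proved this for $d\ge3$ and $n\ge 2k-d+2$, and Wu and Feng recently proved it for all $k>d\ge2$ and $n\ge\frac{d+1}{d}k$. We show that, in this whole range, $2k$ can be replaced by $\min\{2k,\frac{d+1}{d}k+d^{O(1)}\log(n/k)\}$. For each $d$ the logarithmic term is best possible up to a constant factor. For $d=2$, the case of a problem of Katona, we also find the constant: if $n/k\to\infty$ and $\log(n/k)=o(k)$, the optimal bound on the union is $\frac32k+(\frac12+o(1))\log_\varphi(n/k)$, where $\varphi$ is the golden ratio.
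\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$ and $\binom Xk$ is the collection of $k$-subsets of $X$. A family $\FF\subseteq\binom{[n]}k$ is a \emph{star} if its members share a point, and a \emph{full star} if it consists of all $\binom{n-1}{k-1}$ sets through one point. Our starting point is the theorem of Erd\H os, Ko and Rado.

\begin{theorem}[\cite{ekr}]\label{ekr}
If $n\ge2k$ and no two members of $\FF\subseteq\binom{[n]}k$ are disjoint, then $|\FF|\le\binom{n-1}{k-1}$. When $n>2k$, only full stars attain this bound.
\end{theorem}

\noindent Many extensions of Theorem \ref{ekr} replace the disjoint pair by a larger configuration without a common point.

\begin{definition}
Suppose $F_0,\dots,F_d\in\binom{[n]}k$ have empty intersection. They form a \emph{$d$-simplex} if every $d$ of them have a common point, a \emph{$d$-cluster} if their union has at most $2k$ points, and a \emph{$d$-simplex-cluster} if both conditions hold.
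\end{definition}

\noindent Chv\'atal \cite{chv}, extending a question of Erd\H os, conjectured that full stars are the largest families with no $d$-simplex. After work including \cite{mv,km,kl,cur}, this was proved by Huang \cite{huang}. Mubayi's analogous conjecture for clusters \cite{mub} was proved by Currier \cite{cur0}. Keevash and Mubayi \cite{km} proposed the common strengthening to simplex-clusters. Lifshitz \cite{lif} proved it for $k$ linear in $n$ and $n$ large, Currier \cite{cur} for $d\ge3$ and $n\ge2k-d+2$, and Wu and Feng in general.

\begin{theorem}[\cite{wf}]\label{wf}
Let $3\le d+1\le k$ and $n\ge\frac{d+1}dk$. If $\FF\subseteq\binom{[n]}k$ has no $d$-simplex-cluster, then $|\FF|\le\binom{n-1}{k-1}$, with equality only for a full star.
\end{theorem}

\noindent It remains to ask whether $2k$ is the right bound on the union.

\begin{definition}
Let $s(n,k,d)$ be the least $s$ such that every $\FF\subseteq\binom{[n]}k$ with $|\FF|\ge\binom{n-1}{k-1}$, other than a full star, contains a $d$-simplex whose union has at most $s$ points.
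\end{definition}

\noindent Counting incidences gives $s(n,k,d)\ge\frac{d+1}dk$, and Theorem \ref{wf} says that $s(n,k,d)\le2k$. Without the simplex condition, this question goes back to Katona for $d=2$ (see \cite{ff}) and was posed for all $d$ by Lifshitz \cite{lif}. Frankl and F\"uredi \cite{ff} observed that $2k$ cannot be lowered when $k\le c\log n$. Lifshitz proved that $s(n,k,d)\le(\frac{d+1}d+\zeta)k$ when $\zeta n\le k\le(\frac d{d+1}-\zeta)n$ and $n>n_0(d,\zeta)$, and pointed to $k\ge C\log n$ as the range in which $2k$ might be improved. Our main result covers all $n$ and $k$. Logarithms without a base are natural.

\begin{theorem}\label{main}
There is an absolute constant $K$ such that, whenever $3\le d+1\le k$ and $n\ge\frac{d+1}dk$,
$$\min\Big\{2k,\ \tfrac{d+1}dk+\tfrac{d-1}d\big\lfloor\log_6\tfrac nk\big\rfloor\Big\}\le s(n,k,d)\le\min\Big\{2k,\ \tfrac{d+1}dk+d^K\log\tfrac nk\Big\}.$$
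Moreover $s(k^4,k,k-1)>4k/3$ for $k\ge5$, so $d^K$ cannot be replaced by $o(d/\log d)$.
\end{theorem}

\noindent Thus, for fixed $d$, the error $\zeta k$ in Lifshitz's theorem can be replaced by a constant, and $s(n,k,d)\sim\frac{d+1}dk$ exactly when $\log(n/k)=o(k)$. For triangles we determine the coefficient of the logarithm.

\begin{theorem}\label{golden}
Let $\varphi=(1+\sqrt5)/2$. If $n/k\to\infty$ and $\log(n/k)=o(k)$, then
$$s(n,k,2)=\tfrac32k+\big(\tfrac12+o(1)\big)\log_\varphi\tfrac nk.$$
\end{theorem}

\noindent We do not determine the coefficient for $d\ge3$. The logarithmic lower bounds in both theorems hold without the simplex condition, so these estimates also apply to the problems of Katona and Lifshitz.

The proof follows the stability scheme used in \cite{km,lif}: a large family with no small simplex is close to a star, and a family close to a star is then treated directly. The logarithmic bound comes from building the $d+1$ sets one point at a time, in the spirit of the density increments of Frankl and R\"odl \cite{fr}. Our potential function is related to the additive bound for cross-intersecting families used by Chang, Liu and Liu \cite{cll}. The additional feature here is that the potential must rise whenever a point of the union is wasted. We use Theorem \ref{wf} for the bound $2k$ and to dispose of small parameters.

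From now on $I=\{0,\dots,d\}$ and $\eta=1/(100d^2)$. Implied constants are absolute, $\poly(x)$ denotes a quantity bounded by a fixed power of $x$, and $(1\pm\delta)p$ denotes the interval $[(1-\delta)p,(1+\delta)p]$.

\begin{definition}
A sequence of sets $(F_i)_{i\in I}$ is a \emph{$t$-frame} if it has empty intersection and at most $t$ \emph{defects}, that is, points lying in at least one but fewer than $d$ of the sets.
\end{definition}

\noindent A $t$-frame of $k$-sets has union of size at most $\frac{d+1}dk+t$. For $d=2$, the union has exactly $\frac32k$ points plus half the number of defects. If $d\mid k$ and $n\ge\frac{d+1}dk$, then $0$-frames exist in $\binom{[n]}k$. In a uniformly random one, each $F_i$ is uniform, and for $i\ne j$ the pair $(F_i,F_j)$ is uniform among pairs with $|F_i\setminus F_j|=k/d$.

\begin{definition}
Let $X$ be divided into one or two parts $X_h$. A \emph{box} is the family of all subsets of $X$ with a prescribed number $k_h$ of points in each $X_h$. Its \emph{ratios} are the numbers $k_h/|X_h|$. Families $(\FF_i)_{i\in I}$ are \emph{$(p,L)$-admissible} if $0<p\le1-1/d$, each part has $p|X_h|\ge L$, and each $\FF_i$ lies in a box whose ratios $p_{ih}$ belong to $(1\pm\eta/2)p$. We write $\mu_i$ for the density of $\FF_i$ in its box.
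\end{definition}

\noindent Our first lemma lets us treat a box almost as if its coordinates were independent.

\begin{lemma}\label{smooth}
Let $0<\delta\le\eta$ and $L=8d/\delta^3$, and let $(\FF_i)$ be $(p,L)$-admissible. There are an ordering of $X$, a set $Z\subseteq X$, probability measures $\nu_i$ on $2^X$ and families $\GG_i\subseteq2^X$ such that:
\begin{enumerate}
\item[(a)] $\nu_i(\GG_i)\ge(1-3\delta)\mu_i$;
\item[(b)] for $G\in\GG_i$ and $x\in X_h$, the $\nu_i$-probability that a set contains $x$, given that it agrees with $G$ before $x$, lies in $(1\pm3\delta)p_{ih}$;
\item[(c)] each $G\in\GG_i$ contains some $F\in\FF_i$ with $F\setminus Z=G\setminus Z$ and $|F\cap Z|\le8L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order each part at random, and let $Z_h$ be the last $\lceil L/p\rceil$ points of $X_h$. Call $F\in\FF_i$ \emph{regular} if $|F\cap T|/|T|\in(1\pm\delta)p_{ih}$ for every $h$ and every final segment $T\supseteq Z_h$ of $X_h$. As $T$ shrinks, this ratio is a martingale whose final variance is at most $p_{ih}/|Z_h|$. By Kolmogorov's inequality, $F$ is irregular with probability at most $4/(\delta^2L)\le\delta/(d+1)$. We can therefore fix orders in which at most a $\delta$ fraction of each $\FF_i$ is irregular. Now move $Z=\bigcup_hZ_h$ to the end of the ordering.

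Let $\nu_i$ be the law of $(F\setminus Z)\cup R$, where $F$ is uniform in the box of $\FF_i$ and $R\subseteq Z$ contains each point of $Z_h$ independently with probability $(1+3\delta)p_{ih}$. Let $\GG_i$ consist of all $G$ with $F\subseteq G\subseteq F\cup Z$ for some regular $F\in\FF_i$. Regularity gives (b) and (c).

By Chebyshev's inequality, $|R\cap Z_h|\ge(1+\delta)p_{ih}|Z_h|$ for all $h$ with probability at least $1-2\delta$. Choose these sizes independently of $F$, and couple $F\cap Z_h$ and $R\cap Z_h$ as initial segments of a new random order of $Z_h$. On this event every regular $F$ has $F\cap Z\subseteq R$. This proves (a).
\end{proof}

\noindent We use Lemma \ref{smooth} through the following \emph{procedure}. Build $G_0,\dots,G_d$ by going through $X$ in order and choosing, at each point, the \emph{pattern} $S\subseteq I$ of indices of the sets that will contain it. Let $m_i$ be the $\nu_i$-probability of $\GG_i$ given the choices so far. While $m_i>0$, the conditional probability $p_i$ of the next point satisfies (b). Put $\pi_i=p_i/(1-p_i)$. Then there is a number $\xi_i$ such that $m_i$ is multiplied by
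$$1+\xi_i\quad\text{if }i\in S,\qquad\qquad1-\pi_i\xi_i\quad\text{if }i\notin S.$$
If all $m_i$ stay positive, we end with $G_i\in\GG_i$. If also $S=I$ is never used, and $|S|\notin\{0,d\}$ at most $t$ times, then (c) gives a $(t+8(d+1)L)$-frame with $F_i\in\FF_i$. The next theorem, our main tool, comes from a suitable rule for choosing $S$.

\begin{theorem}\label{tool}
Let $0<\sigma\le\eta$ and $L=8d(5d/\sigma)^3$, and let $(\FF_i)$ be $(p,L)$-admissible. Suppose $0<\theta\le\theta_i\le1$ and $\sum_i\mu_i^{\theta_i}\ge d+2\sigma$, and that one of the following holds:
\begin{enumerate}
\item[(A)] $\sum_i((1+\sigma)p_{ih})^{\theta_i}\le d$ for each $h$;
\item[(B)] $p\le\sigma/8$, all $\theta_i=\theta$, and $\sum_i((1+3\sigma)p_{ih})^\theta\le\sum_i\mu_i^\theta$ for each $h$.
\end{enumerate}
Then there is a $t$-frame with $F_i\in\FF_i$ and $t\le\poly(d/\sigma)/\theta$.
\end{theorem}

\begin{proof}
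Run the procedure with $\delta=\sigma/(5d)$, and put $y_i=m_i^{\theta_i}$. Initially $\sum y_i\ge d+\sigma$. Let $\Delta(S)$ be the change in $\sum y_i$ caused by the pattern $S$. We claim that at each step some $S\ne I$ satisfies
$$\text{either}\quad|S|\in\{0,d\}\text{ and }\Delta(S)\ge0,\qquad\text{or}\quad\Delta(S)\ge\eta\sigma\theta.$$
This suffices. The sum never decreases, so $y_i\ge\sigma$ throughout. It is at most $d+1$, so the second option occurs at most $1/(\eta\sigma\theta)$ times. Note that $p_i\in(1\pm\eta)p$. With $\pi=p/(1-p)\le d-1$, this gives $\pi_i\in(1\pm2d\eta)\pi$ and $\pi_i\le d$.

\medskip\noindent\emph{Case 1: all $\xi_i\ge0$.} Suppose first that (A) holds, so that $\sum p_i^{\theta_i}\le d$. Choose $w_i\in[0,1-p_i^{\theta_i}]$ with $\sum w_i=1$. For $a\ge b\ge0$, concavity gives
$$(p_ia+(1-p_i)b)^{\theta_i}-(p_ia)^{\theta_i}\le b^{\theta_i}-(p_ib)^{\theta_i},$$
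and hence $(p_ia+(1-p_i)b)^{\theta_i}\le(1-w_i)a^{\theta_i}+w_ib^{\theta_i}$. Take $a$ and $b$ to be the two possible new values of $m_i$ and sum over $i$. This gives $\sum_jw_j\Delta(I\setminus\{j\})\ge0$, so one of these patterns works.

Now suppose that (B) holds. Since $(1+\sigma)(1+3\delta)\le(1-3\delta)(1+3\sigma)$, we have $\sum m_i^\theta\ge\sum((1+\sigma)p_i)^\theta$. So $m_l\ge(1+\sigma)p_l$ for some $l$. As $m_l(1+\xi_l)\le1$, it follows that $1-\pi_l\xi_l\ge1-p_l/m_l\ge\sigma/2$. Let $j$ minimize $\pi_j\xi_j$. Then $\xi_i\ge\xi_j/2$ for all $i$, and $1-\pi_j\xi_j\ge\sigma/2\ge2\pi_j$. The last inequality implies $(1+\xi_j/2)(1-\pi_j\xi_j)\ge1$. With $z=(1+\xi_j/2)^\theta\ge1$ we obtain
$$\Delta(I\setminus\{j\})\ge(z-1)\sum_{i\ne j}y_i-(1-1/z)y_j\ge0,$$
because $\sum_{i\ne j}y_i\ge d-1\ge y_j$.

\medskip\noindent\emph{Case 2: some $\xi_i<0$.} The pattern $S=\{i:\xi_i\ge0\}$ is not $I$, and it decreases no $y_i$. We may assume that $\Delta(S)<\eta\sigma\theta$. We use
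$$(1+x)^{\theta_i}-1\ge\theta_i\log(1+x)\ge\theta_i(x-x^2)\qquad(x\ge-1/2).$$
Since $y_i\ge\sigma$, we get $\max(\xi_i,-\pi_i\xi_i)\le2\eta$, and so $|\pi_i\xi_i|\le2d\eta$. Put $W^\pm=\sum_i\theta_iy_i\max(\pm\xi_i,0)$. The assumption on $\Delta(S)$ also gives $W^+\le2\eta\sigma\theta$. Now
$$\Delta(\emptyset)\ge\pi\big((1-2d\eta)^2W^--(1+2d\eta)^2W^+\big),$$
so we are done unless $W^-\le(1+9d\eta)W^+$. In that case $W^-\le3\eta\sigma\theta$, and hence $|\xi_i|\le3\eta$ for all $i$. Let $j$ contribute the most to $W^-$. Then $\xi_j<0$, and
$$\Delta(I\setminus\{j\})\ge(1-3\eta)W^+-(1+3\eta)\tfrac d{d+1}W^-\ge0$$
by the choice of $\eta$. This proves the claim.
\end{proof}

\noindent In the next three lemmas, $\FF\subseteq\binom{[n]}k$ has indicator function $f$, and $p=k/n$ and $q=1-p$. Theorem \ref{tool} requires $p\le1-1/d$. For larger $p$, an eigenvalue argument gives a frame with no defects at all. For $d=2$ this is a theorem of Filmus, Golubev and Lifshitz \cite{fgl}.

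\begin{lemma}\label{window}
If $d\mid k$, $\frac{d+1}dk\le n<\frac d{d-1}k$ and $|\FF|>\binom{n-1}{k-1}$, then $\FF$ contains a $0$-frame.
\end{lemma}

\begin{proof}
Consider the graph on $\binom{[n]}k$ joining sets with $|F\setminus F'|=j$. Brouwer, Cioab\u a, Ihringer and McGinnis \cite[Theorem 3.10]{bcim} proved that if $j(n-1)\ge k(n-k)$, then its least eigenvalue divided by its degree is $\lambda=1-\frac{jn}{k(n-k)}$. For $j=k/d$ the condition holds, and $\lambda=1-1/(dq)$.

Let $\mu$ be the density of $\FF$, and let $N$ count the sets of a random $0$-frame that lie in $\FF$. If always $N\le d$, then $\EE N(d-N)\ge0$, which says that $d\,\EE f(F_0)f(F_1)\le(d-1)\mu$. On the other hand, $\EE f(F_0)f(F_1)\ge\mu^2+\lambda\mu(1-\mu)$. Together these give $(1-\lambda)(1-\mu)\ge1/d$, that is, $\mu\le p$.
\end{proof}

\noindent Theorem \ref{tool} needs a little more density than a star has. We create this margin by biasing two of the sets towards opposite halves of $[n]$, which succeeds unless $f$ is almost affine. We use two known facts.

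First, for $a\le b$, averaging between $\binom{[n]}a$ and $\binom{[n]}b$ respects the eigenspace decompositions of the Johnson schemes \cite{del}. Its squared singular value on the $j$th eigenspace is
\begin{equation}\label{sing}
\prod_{l<j}\frac{(a-l)(n-b-l)}{(b-l)(n-a-l)}\le\Big(\frac{a(n-b)}{b(n-a)}\Big)^j,
\end{equation}
interpreted as $0$ for $j>\min(a,n-b)$. The eigenspaces with $j\le1$ span the affine functions.

The second fact is a theorem of Filmus \cite[Theorem 3.1]{fil}. Let $2\le k\le n/2$, and let $f$ be a Boolean function on $\binom{[n]}k$ within mean square distance $\epsilon'$ of an affine function. Then, outside a set of density $O(\epsilon')$, either $f$ or $1-f$ is the indicator of $\{F:F\cap J\ne\emptyset\}$ for some $J$ with $|J|\le\max(1,O(\sqrt{\epsilon'}/p))$.

\begin{lemma}\label{stab}
Let $0<\epsilon\le c/d$, where $c$ is a small absolute constant. There is $T=\poly(d/\epsilon)$ with the following property. Suppose $d\mid k$, $k\ge T$, $p\le1-1/d$ and $|\FF|=\binom{n-1}{k-1}$. If $\FF$ has no $t$-frame with $t\le T\log(1/p)$, then $\FF$ contains all but an $O(\epsilon)$ fraction of some full star.
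\end{lemma}

\begin{proof}
Let $\gamma$ be a sufficiently large fixed power of $\epsilon/d$, and put
$$a=\lfloor\gamma k\rfloor,\qquad\tau=\frac{a(n-k)}{k(n-a)}\in\Big[\frac\gamma{2d},\gamma\Big],\qquad\omega=\tau^3,\qquad\sigma=\omega^2/3.$$
We take $T$ to be a sufficiently large fixed power of $1/\gamma$.

We first put Theorem \ref{tool} in a convenient form. Let $\Lambda=d$ if $p>\sigma/8$, and $\Lambda=d+\frac12$ otherwise. For $P\in(1\pm\eta)p$, define $\theta=\theta(P)\in(0,1]$ by $(d+1)P^\theta=\Lambda$. We claim that admissible subfamilies of $\FF$ cannot satisfy both
\begin{equation}\label{gap}
\sum_i(\mu_i/P)^\theta\ge(d+1)(1+\theta\omega)\quad\text{and}\quad\sum_i(p_{ih}/P)^\theta\le(d+1)(1-\theta\omega)\ \text{ for each }h.
\end{equation}
Indeed, if $p\le\sigma/8$, then \eqref{gap} gives (B) and $\sum\mu_i^\theta\ge d+\frac12$. If $p>\sigma/8$, then $\theta\ge\omega/(d+1)$, so \eqref{gap} gives (A) and $\sum\mu_i^\theta\ge d+2\sigma$. Since $1/\theta=O(d\log(1/p))$, Theorem \ref{tool} yields a forbidden frame in either case.

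Put $\kappa=1-\theta(p)$ and $\psi(z)=z-\kappa z^2/2$. From $p\le1-1/d$ we get $\kappa\ge1/(2d+1)$. Write $f=p+f_1+f_2$, where $f_1$ is affine with mean zero and $f_2$ is orthogonal to the affine functions. Then $\|f_1\|^2+\|f_2\|^2=pq$. Suppose for a contradiction that $\|f_2\|^2\ge\epsilon pq$.

Split $[n]$ at random into $X_1,X_2$ with $|X_1|=\lfloor n/2\rfloor$. For $i=0,1$, obtain $R_i$ by choosing $a$ random points of $X_{i+1}$ and extending them to a uniformly random $k$-set. For $i\ge2$, let $R_i$ be a uniformly random $k$-set. The expected ratio of $R_i$ in $X_h$ is $p(1+z_{ih}+O(1/n))$, where $z_{01}=z_{12}=\tau$, $z_{02}=z_{11}=-\tau$, and all other $z_{ih}$ vanish. Call $R_i$ \emph{typical} if $|R_i\cap X_1|$ is within $\tau^4k$ of its mean. By Chebyshev's inequality this fails with probability at most $\tau^4$. Define $-1\le u_i\le v_i$ by
$$p(1+v_i)=\PP[R_i\in\FF\mid X_1],\qquad p(1+u_i)=\PP[R_i\in\FF\text{ and $R_i$ is typical}\mid X_1].$$
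Over a random split, $R_i$ is uniform and independent of $|R_i\cap X_1|$. Hence $\EE v_i=0$ and $\EE u_i\ge-\tau^4$. We have $v_i=0$ for $i\ge2$. For $i=0,1$, apply \eqref{sing} with $b=k$ and with $b=|X_{i+1}|$. This gives
$$p^2\,\EE v_i^2\le\lambda\|f_1\|^2+\lambda^2\|f_2\|^2,\qquad\text{where }\lambda=(1+O(1/n))\tau^2p/q\le\tfrac14,$$
and so $\EE v_i^2\le(1-\epsilon/2)\tau^2$. Since $\psi'\le2$ on $[-1,\infty)$, we have $\psi(u_i)\ge\psi(v_i)-2(v_i-u_i)$. Taking expectations, we can fix a split with
\begin{equation}\label{split}
\sum_i\psi(u_i)\ge-\kappa\tau^2(1-\epsilon/3).
\end{equation}
Given $|R_i\cap X_1|$, the set $R_i$ is uniform in a box. So for each $i$ there is a box with ratios $p(1+z_{ih}+O(\tau^4))$ in which $\FF$ has density at least $p(1+u_i)$.

If some $u_i\ge2\tau$, use that box for all $d+1$ families. Then \eqref{gap} holds with $P=p(1+3\tau/2)$, a contradiction. Otherwise \eqref{split} implies $|u_i|\le5\tau$ for all $i$, because $\psi(z)\le z$ and $u_i\le0$ for $i\ge2$. Take $P=p(1-w)$ with $w=\kappa\tau^2(1-\epsilon/6)/(d+1)$. Then $1-\theta(P)=\kappa+O(\tau^2)$, so for $|z|\le5\tau$,
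$$\big(p(1+z)/P\big)^\theta=1+\theta\big(\psi(z)+w+O(\tau^3)\big).$$
Use \eqref{split} and $\sum_i\psi(z_{ih})=-\kappa\tau^2$. The first sum in \eqref{gap} exceeds $d+1$, and the second falls short of $d+1$, by at least $\theta(\kappa\epsilon\tau^2/6-O(d\tau^3))\ge(d+1)\theta\omega$. This is again a contradiction.

Thus $\|f_2\|^2<\epsilon pq$. If $p\le1/2$, apply Filmus's theorem. For $|J|\ge2$, the density of $\{F:F\cap J\ne\emptyset\}$ lies between $3p/2$ and $O(\sqrt\epsilon)$, which fits neither $f$ nor $1-f$. The case $J=\emptyset$ is impossible too, so $|J|=1$. If $p>1/2$, argue in the same way with $F\mapsto1-f([n]\setminus F)$. In both cases $\FF$ differs in $O(\epsilon pq)\binom nk$ sets from the full star at some point $z$, or from $\binom{[n]\setminus\{z\}}k$. Under the second alternative, a random $0$-frame in $[n]\setminus\{z\}$ lies in $\FF$ with probability $1-O(d\epsilon)>0$. So the first alternative holds.
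\end{proof}

\noindent A family close to a star may have very few members outside it. To deal with this, we reveal a random frame until those members become dense enough for the procedure. We need the following consequence of the Kruskal--Katona theorem, due to Bollob\'as and Thomason \cite{bt}: if a family of $m$-subsets of $X$ has density $B$ and $j\le m$, then the $j$-subsets of its members have density at least $B^{j/m}$.

\begin{lemma}\label{near}
Let $\rho=(10d)^{-3}$ and $L=8d(5d/\rho)^3$. Suppose $d\mid k$, $k\ge2L$, $p\le1-1/d$ and $|\FF|=\binom{n-1}{k-1}$. Suppose also that $\FF$ is not a star, but contains all except at most a $\rho/d$ fraction of the full star at $z$. Then $\FF$ contains a $t$-frame with $t\le\poly(d)\log(1/p)$. If $d=2$ and $p$ is sufficiently small, we may take $t\le2\log(1/p)+O(1)$.
\end{lemma}

\begin{proof}
Take a random $0$-frame in which $z$ lies in all the sets except $F_0$. Put $\beta=\PP[F_0\in\FF]>0$. Since $\FF$ has the size of a full star, $\PP[F_i\notin\FF]=\beta q/p$ for $i\ge1$. In particular $\beta\le\rho p$.

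Reveal the points other than $z$ in random order, together with the sets containing them. Let $X$ be the set of unrevealed points. Given the history, $F_i\cap X$ is a uniform subset of $X$ of known size $k_i$. Let $\FF_i\subseteq\binom X{k_i}$ consist of the sets that complete the revealed part of $F_i$ to a member of $\FF$, and let $\mu_i$ be its density. Any $t$-frame from the families $\FF_i$ extends to a $t$-frame in $\FF$. Both $B=\mu_0$ and $A=\sum_{i\ge1}(1-\mu_i)$ are martingales. Stop as soon as one of the following holds:
$$\text{(i) }B\ge\rho p^2;\qquad\text{(ii) }|X|=\lceil L/p\rceil;\qquad\text{(iii) some }k_i/|X|\notin(1\pm\eta/2)p.$$
For each fixed frame, Kolmogorov's inequality bounds the probability of (iii) by $32(d+1)/(\eta^2L)\le1/2$. So at the stopping time, $\EE[B;\text{ (iii) fails}]\ge\beta/2$, whereas $\EE A\le d\beta/p$. We can therefore fix an outcome in which (iii) fails, $B>0$ and $A\le2dB/p$. A single step multiplies $B$ by at most $2d/p$, so also $B\le2d\rho p$.

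Suppose first that (i) fails, so that (ii) holds and $A<\sqrt B$. As $|X|-k_i\ge(1/d-\eta)|X|$, we can partition $X$ at random into sets $Z_i$ of fixed sizes with $|Z_0|\le(|X|-k_0)/2$ and $|Z_i|\le|X|-k_i$. By the Bollob\'as--Thomason inequality for complements, some member of $\FF_0$ avoids $Z_0$ with probability at least $\sqrt B$. For $i\ge1$, some member of $\FF_i$ avoids $Z_i$ with probability at least $\mu_i$. With positive probability all these events occur. The resulting sets have empty intersection and at most $\sum k_i\le\poly(d)$ defects.

Now suppose that (i) holds. The families $\FF_i$ are $(p,L)$-admissible. Put $\theta_0=1/(2+\log(1/p))$ and $\theta_i=1$ for $i\ge1$. Then $1/e\le p^{\theta_0}\le1-\frac1{2d+2}$. The upper bound, together with $dp\le d-1$, gives (A) for $\sigma=\rho$. The lower bound gives $B^{\theta_0}\ge\sqrt{B/p}/e\ge2A$ and $B^{\theta_0}\ge\sqrt\rho/e^2\ge4\rho$. Hence $\sum\mu_i^{\theta_i}\ge d+2\rho$, and Theorem \ref{tool} proves the first assertion.

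For the second assertion we may again assume (i), and we have $\mu_1,\mu_2\ge1/2$. Run the procedure with $\delta=\rho/10$ and the potential
$$\Phi=\sum c_i\log m_i,\qquad c_0=1,\quad c_1=c_2=1000.$$
Always $\Phi\le0$, and initially $\Phi\ge-2\log(1/p)-O(1)$. It suffices to find, at each step, either an even pattern that does not decrease $\Phi$ or a singleton pattern that increases it by at least $1$. Inductively, $m_1,m_2\ge\sqrt p$. Let $S=\{i:\xi_i\ge0\}$. If $|S|$ is even, use $S$. If $S=I$, say with $\xi_1\le\xi_2$, then $\pi_1(1+\xi_1)\le\pi_1/m_1\le1$. Hence $(1-\pi_1\xi_1)(1+\xi_2)\ge1$, and we use $\{0,2\}$.

Finally let $S=\{i\}$, and suppose that neither $S$ nor $\emptyset$ works. Put $x=c_i\xi_i$. The failure of $S$ gives $c_i\log(1+\xi_i)<1$. So if $i=0$, then $x<e-1$ and $c_i\log(1+\xi_i)\ge0.58x$. If $i\ne0$, then $x<1.001$ and $c_i\log(1+\xi_i)\ge0.99x$. The $\pi_j$ are $O(p)$ and within a factor $1.01$ of each other, so the failure of $\emptyset$ gives $\sum_{j\ne i}c_j|\xi_j|\le1.02x$. Choose $j\ne i$ with $c_j|\xi_j|\le0.51x$. The loss $-c_j\log(1+\xi_j)$ is at most $0.52x$ if $j\ne0$, and at most $0.77x$ if $j=0$. In each case the pattern $\{i,j\}$ works.
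\end{proof}

\noindent We can now prove the two main theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Let $|\FF|\ge\binom{n-1}{k-1}$, with $\FF$ not a full star. By Theorem \ref{wf}, it is enough for the upper bound to find a $d$-simplex with union at most $\frac{d+1}dk+\poly(d)\log(n/k)$. Since $\log(n/k)\ge1/(d+1)$, the simplex from Theorem \ref{wf} already does this if $k\le\poly(d)$ or $n<\frac{d+1}d(k+d)$. Assume otherwise.

Let $k'$ be the multiple of $d$ in $(k,k+d]$, and let $\FF'$ consist of the $k'$-sets containing a member of $\FF$. Lov\'asz's form of the Kruskal--Katona theorem (see \cite{kee}) states that $\binom xm$ sets of size $m\ge2$ have a shadow of size at least $\binom x{m-1}$, with equality only for all the $m$-subsets of an $x$-set. Applying it repeatedly to complements gives $|\FF'|>\binom{n-1}{k'-1}$.

If $n<\frac d{d-1}k'$, then $\FF'$ has a $0$-frame by Lemma \ref{window}. Otherwise choose a subfamily of $\FF'$ of size exactly $\binom{n-1}{k'-1}$ that is not a star. Lemma \ref{stab}, with $\epsilon$ a small constant multiple of $\rho/d$, and Lemma \ref{near} show that it has a $t$-frame with $t\le\poly(d)\log(n/k)$. Shrinking its sets to members of $\FF$, we get $d+1$ sets with empty intersection and union of size at most $s_0=\frac{d+1}dk+d+1+t$.

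Any $d$ sets of size $k$ with empty intersection cover at least $\frac d{d-1}k$ points. So, as in \cite{lif}, our sets form a $d$-simplex if $s_0<\frac d{d-1}k$. If $s_0\ge\frac d{d-1}k$, then $k\le d^2(d+1+t)$, and the simplex from Theorem \ref{wf} is small enough. This proves the upper bound.

The lower bound is a routine variant of the example of Frankl and F\"uredi \cite{ff}, for which we claim no novelty. Let $r=\min\{k,\lfloor\log_6(n/k)\rfloor\}$; we may assume $r\ge1$. Split $[n]$ into $k$ classes as equally as possible, listed in increasing order of size. Take all $k$-sets with exactly one point in each of the first $r$ classes. Given that a random $k$-set has this property for the first $j$ classes, it has $k_j=k-j$ points among the remaining $n_j$, and the next class has size $b=\lfloor n_j/k_j\rfloor$. It meets that class exactly once with probability
$$\frac{bk_j}{n_j}\prod_{l=1}^{b-1}\Big(1-\frac{k_j-1}{n_j-l}\Big)\ge\frac12\Big(1-\frac1b\Big)^{b-1}>\frac16.$$
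So the family has density greater than $6^{-r}\ge k/n$. Any $d+1$ members with empty intersection cover at least two points in each of the $r$ classes and at least $\frac{d+1}d(k-r)$ points elsewhere. The total is $\frac{d+1}dk+\frac{d-1}dr$, as required.

For the last assertion, let $n=k^4$ and $t=\lfloor k/3\rfloor$. A $(k-1)$-simplex has the form $\{(C\setminus\{c\})\cup\{b_c\}:c\in C\}$, where $|C|=k$ and $b_c\notin C$. So at most $\binom nkn^tt^k$ of them have union of size at most $k+t$. Select each $k$-set independently with probability $3k^{-3}$, and delete one member from every such simplex selected. The expected number of deletions is at most $k^{-2k/3}\binom nk\le k^{-3}\binom nk$. Hence some outcome retains at least $2k^{-3}\binom nk=2\binom{n-1}{k-1}$ sets.
\end{proof}

\noindent For triangles, we will pass to a ground set of size $2k$, where only parity matters, and then exchange the common points of the three sets for new ones. As in \cite{cur}, the obstruction to such exchanges is a $(k-1)$-set lying in only one member. The encoding argument below is in the style of \cite{alwz}, and the construction is a variant of Frankl's parity example \cite{fra}.

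\begin{proof}[Proof of Theorem \ref{golden}]
We begin with the upper bound. Write $p=k/n$. As in the previous proof, at a cost of $O(1)$ in the union we may assume that $k$ is even and that $\FF$ has exactly $\binom{n-1}{k-1}$ members and is not a star. It suffices to find a $t$-frame with $t\le(1+o(1))\log_\varphi(1/p)$. Such a frame has union smaller than $2k$, so it is a simplex.

Call a $(k-1)$-set \emph{private} if it lies in exactly one member of $\FF$. Let $\FF^*$ consist of the members with no private subset, and let $\epsilon$ be a small absolute constant.

\medskip\noindent\emph{Case 1: $|\FF^*|<\epsilon|\FF|$.} All but an $O(\epsilon+p)$ fraction of the $(k-1)$-sets $D$ are private. For these, define $x(D)$ by $D\cup\{x(D)\}\in\FF$. Choose disjoint sets $C_0,C_1,C_2$ of size $k/2-1$ and three further points $e_0,e_1,e_2$ at random, and put $D_i=\{e_i\}\cup\bigcup_{j\ne i}C_j$. With probability $1-O(\epsilon+p)$, all $D_i$ are private and all $x(D_i)$ lie outside $D_0\cup D_1\cup D_2$. If $x(D_0)\ne x(D_1)$ in such an outcome, we have a $6$-frame. So assume that $x(D_0)=x(D_1)$ with probability $1-O(\epsilon+p)$.

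Let $D,D'$ be independent uniform $(k-1)$-sets. There is always a $(k-1)$-set $E$ meeting each of them in exactly $k/2-1$ points; choose one uniformly. By symmetry, both $(D,E)$ and $(D',E)$ are distributed as $(D_0,D_1)$. Thus $x(D)=x(D')$ with probability $1-O(\epsilon+p)$, and so $\FF$ contains all but an $O(\epsilon+p)$ fraction of a full star. Lemma \ref{near} now gives $t\le2\log(1/p)+O(1)$. This is enough, since $1/\log\varphi>2$.

\medskip\noindent\emph{Case 2: $|\FF^*|\ge\epsilon|\FF|$.} Let $U$ be a random $2k$-set. For $F\in\FF^*$ with $F\subseteq U$, call $J\subseteq F$ \emph{stuck} if no $F'\in\FF$ has $F'\cap U=F\setminus J$. We show that few members have a stuck subset of size at most $3\log(1/p)$.

Fix $1\le a\le3\log(1/p)$ and a $(k-a)$-set $D$, and condition on $D\subseteq U$. Let $W=U\setminus D$ and $\mathcal L=\{F\setminus D:D\subseteq F\in\FF\}$. Suppose $W$ meets every member of $\mathcal L$. Let $Q$ be the set of $x\in W$ such that some member of $\mathcal L$ meets $W$ exactly in $\{x\}$. We can recover $W$ from $W\setminus Q$ by $|Q|$ choices among $a$ options: repeatedly take the first member of $\mathcal L$ not yet met, and name one of its points in $Q$. Hence the probability that $W$ meets every member of $\mathcal L$ and $|Q|=M$ is at most
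$$a^M\binom{n-k+a}{k+a-M}\Big/\binom{n-k+a}{k+a}\le(3pa)^M.$$
Now suppose $J$ is a minimal stuck subset of $F=D\cup J$. Then $W$ meets every member of $\mathcal L$, and minimality gives $J\subseteq Q$. Also $|Q|\ge2$ when $a=1$, because $D$ is not private. So the expected number of such pairs $(F,J)$, over all $D$ and $a$, is at most
$$\sum_{1\le a\le3\log(1/p)}\binom{2k}{k-a}\sum_{M\ge\max(a,2)}2^M(3pa)^M=O(p^2)\binom{2k}k.$$
We can therefore fix $U$ so that the members of $\FF^*$ in $U$ with no stuck subset of size at most $3\log(1/p)$ form a family $\mathcal H$ of density at least $\epsilon p/2$ in $\binom Uk$.

Fix a small $\delta>0$, and run the procedure on three copies of $\mathcal H$, with ratio $1/2$. This time we allow the pattern $I$. At each point, the better option for index $i$ multiplies $m_i$ by some $1+u_i\ge1$, and the other multiplies it by at least $1-(1+7\delta)u_i$. If the better options form an even pattern, use it. Otherwise let $u=\min u_i$. Reversing the choice for an index attaining this minimum gives an even pattern, which multiplies $m_0m_1m_2$ by at least
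$$(1+u)^2\big(1-(1+7\delta)u\big)=1+u\big(1-u-u^2-O(\delta)\big).$$
We use it if this factor is at least $1$. If not, then $1+u\ge\varphi-O(\delta)$, and we use the odd pattern, which multiplies $m_0m_1m_2$ by at least $(\varphi-O(\delta))^3$.

The product starts at no less than $(\epsilon p/4)^3$ and never exceeds $1$. By Lemma \ref{smooth}(c), we obtain $F_0,F_1,F_2\in\mathcal H$ such that at most
$$t=(1+O(\delta))\log_\varphi\frac4{\epsilon p}+O(\delta^{-3})\le3\log(1/p)$$
points lie in an odd number of them. The set $J=F_0\cap F_1\cap F_2$ is not stuck in $F_0$, so we may replace $F_0$ by a member of $\FF$ whose trace on $U$ is $F_0\setminus J$. The points of $J$ now lie in exactly two sets, and there are $|J|$ new defects outside $U$. The result is a $t$-frame. Letting $\delta\to0$ proves the upper bound.

\medskip
For the lower bound, fix a small $\zeta>0$ and put $\vartheta=\varphi/2$. Let $r$ be the integer part of $(1-\zeta)\log_\varphi(1/p)/(3\vartheta-2)$, so that $r\to\infty$ and $r=o(k)$. Take $r$ disjoint classes of size $b=\lfloor n/(4r)\rfloor$. Let $\FF$ consist of the $k$-sets that meet at least $\vartheta r$ classes in an odd number of points.

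Expose the intersection sizes of a random $k$-set class by class. As long as the earlier sizes are at most $2pb$, the next is hypergeometric, with mean between $pb/2$ and $4pb/3$ and variance of order $pb\to\infty$. So it is at most $2pb$ and has any prescribed parity with probability $\frac12-o(1)$. Using $2-2\vartheta=\varphi^{-2}$, we see that the density of $\FF$ is at least
$$\binom r{\lceil\vartheta r\rceil}\Big(\frac12-o(1)\Big)^r=\varphi^{-(3\vartheta-2+o(1))r}>p.$$
Any three members of $\FF$ are simultaneously odd on at least $(3\vartheta-2)r$ classes. Each such class has a point lying in an odd number of the three sets, and this point is a defect if their intersection is empty. Their union then has at least $\frac32k+\frac12(3\vartheta-2)r$ points. Letting $\zeta\to0$ completes the proof.
\end{proof}

\end{document}
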